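\documentclass[a4paper, oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\hc}{hc}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbZ}{\mathbb Z}

\title[Counting by splitting digits]{Counting perfect matchings and Hamiltonian cycles by splitting digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Li's theorem (ICALP 2026) that the hafnian of a $2n\times 2n$ matrix and the weighted number of Hamiltonian cycles on $n$ vertices can be computed in time $2^{n-\Omega(\sqrt n)}$, for integer weights of $\poly(n)$ bits and, up to a factor $q^{O(1)}$, over $\bbF_q$.

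The main step cuts each entry of a matrix into two digits, applies Lagrange interpolation, and repeats until the entries have constant size. It replaces the Kakeya sets, the Hermite interpolation, and the data structures for derivatives in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

The permanent and the Hamiltonian cycle polynomial of an $n\times n$ matrix $A$ are
\[
\per(A)=\sum_{\sigma\in S_n}\prod_{i=1}^n A_{i,\sigma(i)},
\qquad
\hc(A)=\sum_{\substack{\sigma\in S_n\\ \sigma\text{ an $n$-cycle}}}\prod_{i=1}^n A_{i,\sigma(i)}.
\]
The hafnian of a symmetric $2n\times 2n$ matrix $A$ is
\begin{equation}\label{eq:haf}
\haf(A)=\sum_{\mu}\ \prod_{\{i,j\}\in\mu,\ i<j}A_{i,j},
\end{equation}
where $\mu$ runs over the perfect matchings of the complete graph on $\{1,\dots,2n\}$.

All three can be evaluated with $2^n\poly(n)$ ring operations, by the algorithms of Ryser \cite{Rys63}, of Bellman and Held--Karp \cite{Bel62,HK62}, and of Bj\"orklund \cite{Bjo12}, respectively. For $\per$ and $\hc$ over the integers, Bj\"orklund \cite{Bjo16} lowered the exponent by $\Omega(\sqrt{n/\log n})$, and Bj\"orklund, Kaski, and Williams \cite{BKW19} lowered it by $\Omega(\sqrt{n/\log\log n})$. Li \cite{Li26} raised the saving to $\Omega(\sqrt n)$ and extended it to the hafnian.

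\subsection{Our results}

We give a new proof of Li's theorem and of its corollary for integer matrices. All algorithms are deterministic.

\begin{theorem}\label{thm:main}
Over any finite field $\bbF_q$, time $2^{n-\Omega(\sqrt n)}q^{O(1)}$ suffices to compute $\per(A)$ and $\hc(A)$ for an $n\times n$ matrix $A$, and $\haf(A)$ for a symmetric $2n\times 2n$ matrix $A$.
\end{theorem}

\begin{corollary}\label{cor:int}
For integer matrices with entries in $[-M,M]$, where $M\geq2$, the same three quantities can be computed in time $2^{n-\Omega(\sqrt n)}(\log M)^{O(1)}$.
\end{corollary}

The proof of Theorem~\ref{thm:main} quotes only Lagrange's interpolation formula. The corollary also uses the Chinese remainder theorem and Chebyshev's bound on the size of primes.

\subsection{Related works}

\emph{Hafnians and Hamiltonian cycles.}
Li's proof \cite{Li26} reduces the input to many small instances and evaluates them by Hermite interpolation along curves in a Kakeya set, following \cite{BKW19,BGGKU24}. It needs two data structures to supply the derivatives, one of them based on the matrix-tree theorem. Its reduction for the hafnian goes through subset convolution.

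Fan and Kang \cite{FK26} recently proved the stronger bound $2^{n-\Omega(n)}$ for both problems. Their proof retains the Kakeya curves and the interpolation with multiplicities. It adds low-rank updates grouped by Hamming codes, the Goulden--Jackson formula, and an expansion of low-rank hafnians. We use none of these tools.

\emph{Permanents.}
Curticapean \cite{Cur26} computes the permanent with $(2-\varepsilon)^n\poly(n)$ operations over any commutative ring, and Yao, Wang, and Liu \cite{YWL26} improve the base to $1.9845$. These algorithms rest on the Binet--Minc identity and do not cover $\haf$ or $\hc$.

\emph{Interpolation and tabulation.}
The plan of self-reduction followed by tabulation is Bj\"orklund's \cite{Bjo16}, and Section~\ref{sec:self} is a compact form of his reductions in \cite{Bjo12,Bjo16}. Cutting integers into digits and interpolating from small nodes is the idea of Toom--Cook multiplication \cite{Too63}. One interpolation variable per block of inputs appears in Curticapean's block interpolation \cite{Cur15} and in the data structure for degree-separable polynomials of \cite{BKW19}. Kedlaya and Umans \cite{KU11} shrink evaluation points in several rounds before a table lookup, by Chinese remaindering. Our contribution is to iterate digit splitting with a block size that follows the current bit length (Theorem~\ref{thm:digits}).

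\subsection{Technical overview}

Let $k$ be a small constant times $\sqrt n$. The algorithm has three steps.
\begin{enumerate}
\item \emph{Shrink the matrix.} Eliminating a vertex, or a pair of vertices for the hafnian, turns one instance into two. After $n-k$ eliminations we have $2^{n-k}$ matrices with $d\leq 2k$ rows and long integer entries.

\item \emph{Shrink the entries.} Write a matrix with $L$-bit entries as $U+2^{L/2}V$. In each block of $L$ rows, replace $2^{L/2}$ by a variable, and interpolate from the values $0,\dots,L$ of that variable. This nearly halves the bit length and multiplies the number of matrices by about $2^{d(\log L)/L}$. Over successive rounds the fractions $(\log L)/L$ grow geometrically, so the last one dominates their sum. If we stop at a large constant $L$, all rounds together cost a factor of only $2^{k/2+o(k)}$.

\item \emph{Tabulate.} There are only $2^{O(k^2)}$ matrices with $d$ rows and constant-size entries, so we can evaluate all of them by brute force.
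\end{enumerate}

\subsection{Discussion}

The second step uses only that the polynomial has degree at most one in each row. This is why one argument serves both problems. As in \cite{Li26}, the algorithm needs exponential space, and the size of the table forces $k=O(\sqrt n)$. In particular, it does not reach the linear saving of \cite{FK26}. We have not optimized the constants.

\section{Preliminaries}

\subsection{Notation}

Logarithms are binary, and $[m]=\{1,\dots,m\}$. For a polynomial $G$ in $x_1,\dots,x_m$, we write $[x_1\cdots x_m]\,G$ for the coefficient of $x_1\cdots x_m$. An \emph{$L$-bit matrix} is a matrix of integers in $[0,2^L)$.

Formula \eqref{eq:haf} reads only entries above the diagonal, and we use it to define $\haf(A)$ for non-symmetric $A$ as well. Since $\per(A)=\haf\left(\begin{smallmatrix}0&A\\A^{\mathsf T}&0\end{smallmatrix}\right)$, we need only treat $\hc$ and $\haf$. An \emph{instance of size $n$} is an $n\times n$ matrix for $\hc$ and a $2n\times2n$ matrix for $\haf$. In both cases the polynomial is a sum of at most $(2n)!$ monomials of degree $n$.

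\begin{definition}
An integer polynomial in the entries of a square matrix is \emph{row-affine} if it has total degree at most one in the entries of each row.
\end{definition}

Both $\hc$ and $\haf$ are row-affine, because a Hamiltonian cycle leaves each vertex once and a perfect matching covers each vertex once.

\subsection{Lagrange interpolation}

Applying Lagrange's formula to one variable at a time gives the following.

\begin{lemma}\label{lem:lagrange}
Let $X>L\geq1$ be integers, and let $Q\in\bbZ[t_1,\dots,t_g]$ have degree at most $L$ in each variable. Then
\[
Q(X,\dots,X)=\sum_{\tau\in\{0,\dots,L\}^g}\lambda_{\tau_1}\cdots\lambda_{\tau_g}\,Q(\tau),
\]
where
\[
\lambda_a=\prod_{\substack{0\leq b\leq L\\ b\neq a}}\frac{X-b}{a-b}=(-1)^{L-a}\binom Xa\binom{X-a-1}{L-a}
\]
is an integer of absolute value at most $X^L$.
\end{lemma}

\section{Self reduction}\label{sec:self}

We first lower the size of an instance by one.

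\begin{lemma}\label{lem:eliminate}
Let $A$ be an instance of size $n\geq2$ over a commutative ring, and let $x$ be a new variable. With $u=2n-1$ and $v=2n$, we have
\begin{align*}
\hc(A)&=[x]\,\hc\Bigl(\bigl(A_{i,j}+xA_{i,n}A_{n,j}\bigr)_{i,j\in[n-1]}\Bigr),\\
\haf(A)&=[x]\,(1+xA_{u,v})\haf\Bigl(\bigl(A_{i,j}+x(A_{i,u}A_{j,v}+A_{i,v}A_{j,u})\bigr)_{i,j\in[2n-2]}\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
Every Hamiltonian cycle on $[n]$ arises in exactly one way from a Hamiltonian cycle on $[n-1]$ by replacing one arc $i\to j$ with $i\to n\to j$. (For $n=2$ that arc is a loop.) Every perfect matching of $[2n]$ arises in exactly one way from a perfect matching of $[2n-2]$, either by adding $\{u,v\}$, or by replacing one edge $\{i,j\}$ with $\{i,u\},\{j,v\}$ or with $\{i,v\},\{j,u\}$. In each formula, the coefficient of $x$ is the sum of the weights over these choices.
\end{proof}

\begin{theorem}\label{thm:self}
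Let $P\in\{\hc,\haf\}$, $N\geq2$, $1\leq k<n$, and $m=n-k$. Given an instance $A$ of size $n$ with integer entries in $[0,N)$, one can compute in time $2^m\poly(n,\log N)$ integers $a_S$ and instances $F_S$ of size $k$, for $S\subseteq[m]$, such that
\begin{equation}\label{eq:self}
\sum_{S\subseteq[m]}a_S\,P(F_S)\equiv N^mP(A)\pmod{N^{m+1}}.
\end{equation}
The $a_S$ and the entries of the $F_S$ are integers in $[0,N^{m+1})$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:eliminate} $m$ times, with a new variable each time. This gives a polynomial $w$ and an instance $F$ of size $k$, both over $\bbZ[x_1,\dots,x_m]$, such that
\[
P(A)=[x_1\cdots x_m]\,G,\qquad\text{where } G=w\cdot P(F).
\]
Here $w=1$ for $\hc$, and $w$ is the product of the $m$ prefactors for $\haf$.

Let $z_S\in\bbZ^m$ have coordinate $N$ on $S$ and $0$ elsewhere, and consider $\sum_S(-1)^{m-|S|}G(z_S)$. A monomial of $G$ that omits some $x_i$ cancels in this sum, as we see by pairing the sets that differ only in $i$. The monomial $x_1\cdots x_m$ contributes $N^mP(A)$. Every remaining monomial has degree greater than $m$ and contributes a multiple of $N^{m+1}$.

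So we take $a_S$ and $F_S$ to be the residues of $(-1)^{m-|S|}w(z_S)$ and $F(z_S)$ modulo $N^{m+1}$. To compute them, run the $m$ eliminations modulo $N^{m+1}$ with the coordinates of $z_S$ in place of the variables. This takes time $\poly(n,\log N)$ for each $S$.
\end{proof}

\section{Digit splitting}\label{sec:digits}

We now keep the dimension fixed and shorten the entries. An \emph{expansion} of a $d\times d$ matrix $F$ is a list of integers $c_i$ and $d\times d$ matrices $E_i$ such that
\[
P(F)=\sum_i c_i\,P(E_i)\qquad\text{for every row-affine }P.
\]

\begin{lemma}\label{lem:split}
For $L\geq64$, every $L$-bit $d\times d$ matrix $F$ has an expansion into at most $(L+1)\,2^{d/\sqrt L}$ matrices that are $\lfloor2L/3\rfloor$-bit. It can be computed in time $\poly(d,L)$ per term.
\end{lemma}

\begin{proof}
Put $X=2^{\lceil L/2\rceil}$ and write $F=U+XV$, where $U$ and $V$ have integer entries in $[0,X)$. Let $g=\lceil d/L\rceil$, and define a matrix $E(t)$ in the variables $t=(t_1,\dots,t_g)$ by
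\[
E(t)_{i,j}=U_{i,j}+t_{\lceil i/L\rceil}V_{i,j}.
\]
Each variable occurs in at most $L$ rows. Hence, for row-affine $P$, the polynomial $P(E(t))$ has degree at most $L$ in each variable. Since $E(X,\dots,X)=F$, Lemma~\ref{lem:lagrange} gives
\[
P(F)=\sum_{\tau\in\{0,\dots,L\}^g}\lambda_{\tau_1}\cdots\lambda_{\tau_g}\,P(E(\tau)).
\]
Each coefficient and each matrix here is computable in time $\poly(d,L)$. For $L\geq64$ we have $L+1\leq2^{\sqrt L}$, so the number of terms is at most $(L+1)^{1+d/L}\leq(L+1)\,2^{d/\sqrt L}$. The entries of $E(\tau)$ are nonnegative and less than
\[
(L+1)X\leq2^{\sqrt L+(L+1)/2}\leq2^{(2L-2)/3}\leq2^{\lfloor2L/3\rfloor},
\]
where the middle inequality amounts to $6\sqrt L+7\leq L$.
\end{proof}

\begin{theorem}\label{thm:digits}
For $L\geq2$, every $L$-bit $d\times d$ matrix has an expansion into at most $2^{d/4+O(\log^2L)}$ matrices that are $576$-bit. It can be computed in time $2^{d/4+O(\log^2L)}\poly(d)$.
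\end{theorem}

\begin{proof}
Let $L_0=L$ and $L_{j+1}=\lfloor2L_j/3\rfloor$, and let $r=O(\log L)$ be the first index with $L_r\leq576$. In round $j=0,\dots,r-1$, expand every matrix in the current list by Lemma~\ref{lem:split} with parameter $L_j$, and multiply out the coefficients. For $0\leq i<r$ we have $L_{r-1-i}>576\,(3/2)^i$, so
\[
\sum_{j<r}\frac1{\sqrt{L_j}}\leq\frac1{24}\sum_{i\geq0}\Bigl(\frac23\Bigr)^{i/2}<\frac6{24}=\frac14.
\]
The final list therefore has length at most
\[
\prod_{j<r}(L_j+1)\,2^{d/\sqrt{L_j}}\leq(L+1)^r\,2^{d/4}=2^{d/4+O(\log^2L)},
\]
and the earlier lists are no longer. Each coefficient is a product of at most $r$ integers of $\poly(d,L)$ bits, which gives the time bound.
\end{proof}

\section{The algorithms}

The two reductions combine into an algorithm modulo an arbitrary integer, from which both results follow.

\begin{lemma}\label{lem:mod}
Let $P\in\{\hc,\haf\}$ and $N\geq2$. Given an instance $A$ of size $n$ with integer entries in $[0,N)$, one can compute $P(A)\bmod N$ in time
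\[
2^{\,n-\sqrt n/200+O(\log^2(n+\log N))}.
\]
\end{lemma}

\begin{proof}
Let $k=\lfloor\sqrt n/100\rfloor$. If $k=0$, then $n$ is bounded and we use the definition of $P$. Otherwise let $m=n-k$, and let $d\leq2k$ be the number of rows in an instance of size $k$. Let $L=n\lceil\log N\rceil$, so that $N^{m+1}\leq2^L$.
\begin{enumerate}
\item Tabulate $P$ on all $576$-bit $d\times d$ matrices, directly from its definition.
\item Compute the $a_S$ and the $L$-bit matrices $F_S$ of Theorem~\ref{thm:self}.
\item Expand each $F_S$ by Theorem~\ref{thm:digits}, and obtain $P(F_S)$ from the table.
\item Reduce $\sum_Sa_SP(F_S)$ modulo $N^{m+1}$ and divide by $N^m$.
\end{enumerate}
By \eqref{eq:self}, the output is $P(A)\bmod N$.

The table has $2^{576d^2}\leq2^{2304k^2}\leq2^{n/4}$ entries. Each takes time $(2k)!\poly(k)=2^{o(n)}$, so the first step takes time $2^{n/4+o(n)}$. The other steps take time\footnote{Without random access, all lookups can be answered together by sorting, within the same bound.}
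\[
2^{n-k}\cdot2^{d/4+O(\log^2L)}\poly(n,L)\leq2^{n-k/2+O(\log^2L)}.
\]
Finally, $k>\sqrt n/100-1$ and $\log L=O(\log(n+\log N))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We pass to the integers by Kronecker substitution. Let $q=p^e$, with $\bbF_q$ represented as usual by $\bbF_p[y]/(f)$. Lift $A$ to a matrix $B(y)$ of integer polynomials of degree less than $e$ with coefficients in $[0,p)$. It suffices to find $P(B(y))\in\bbZ[y]$ and reduce it modulo $p$ and $f$.

This polynomial has degree less than $ne$ and nonnegative coefficients. The entries of $B(1)$ are at most $e(p-1)<q$, so the coefficients sum to less than $Y=(2n)!\,q^n$. They are therefore the base-$Y$ digits of the integer $P(B(Y))$. This integer and the entries of $B(Y)$ lie in $[0,N)$ for $N=Y^{ne}$, so Lemma~\ref{lem:mod} computes $P(B(Y))$ exactly.

Since $\log N=\poly(n,\log q)$, the error term in the exponent of Lemma~\ref{lem:mod} is $O(\log^2(n+\log q))$, which is $O(\log^2n+\log q)$. The running time is thus $2^{n-\Omega(\sqrt n)}q^{O(1)}$. \hfill\qedsymbol

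\subsection{Proof of Corollary \ref{cor:int}}

We have $|P(A)|\leq C$ for $C=(2n)!\,M^n$. The first $s=\lceil\log(2C+1)\rceil$ primes have product at least $2^s>2C$. By Chebyshev's bound each is $O(s\log s)=\poly(n,\log M)$, so a sieve finds them in polynomial time. Apply Theorem~\ref{thm:main} modulo each of them, and recover $P(A)\in[-C,C]$ by Chinese remaindering. The total time is $2^{n-\Omega(\sqrt n)}\poly(n,\log M)=2^{n-\Omega(\sqrt n)}(\log M)^{O(1)}$. \hfill\qedsymbol

\end{document}
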